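\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rms}[1]{\|#1\|_{\mathbb L^2}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{\textbf{The optimal objective value of random linear programs:\\
arbitrary cost vectors and Gaussian fluctuations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

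\begin{abstract}
Let $z^*$ be the maximum of $\ip cx$ subject to $Ax\le\one$, where $A$ is an $m\times n$
matrix with independent centered subgaussian entries of unit variance and $m\ge(2+\delta)n$.
For every unit cost vector $c$ we show that $z^*$ is asymptotic to the value of an explicit
non-random convex program, provided that $\log m=o(\sqrt n)$. This range is optimal:
outside it, $z^*$ need not concentrate. For delocalized $c$ we prove a central limit theorem
with an explicit variance, asymptotic to $1/(2n\log^3(m/n))$ when $m/n\to\infty$.
This proves the conjecture of Bakhshi, Ostrowski and Tikhomirov on the limiting
distribution of $z^*$ when $\log m$ is at most a small power of $n$.
With no upper bound on $m$, the conjecture is false.
\end{abstract}

\section{Introduction}

\subsection{Problem setup and motivation}

Given an $m\times n$ random matrix $A$ and a unit vector $c\in\R^n$, we study the linear program
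\begin{equation}\label{lp}
\text{maximize }\ip cx\quad\text{subject to}\quad Ax\le\one,\quad x\in\R^n.
\end{equation}
Its feasible region is denoted by $P$ and its value by $z^*\in(0,\infty]$.
For independent centered subgaussian entries of unit variance, Bakhshi, Ostrowski and
Tikhomirov \cite[Theorem~1.2]{BOT} proved that
\begin{equation}\label{bot}
\sqrt{2\log(m/n)}\;z^*\to1\qquad\text{if}\quad n\to\infty,\quad m/n\to\infty,\quad
\log^{3/2}(m/n)\,\|c\|_\infty\to0.
\end{equation}
Abdalla, Vershynin and Zou \cite{AVZ} lowered the exponent $3/2$ to $1/2$.
Some delocalization is necessary for \eqref{bot}: with $\pm1$ entries, $z^*\ge\|c\|_\infty$.
This leaves two questions.
\begin{itemize}
\item[(i)] {\it What is the asymptotic value of $z^*$ for an arbitrary cost vector?}
The answer has to depend on the laws of the entries.
\item[(ii)] {\it What are the size and the shape of the fluctuations of $z^*$?}
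A Gaussian limit is conjectured in \cite[Conjecture~6.1]{BOT}, and a standard deviation
of order roughly $m^{-1/2}$ is suggested in \cite[Section~6.4]{BOT}.
\end{itemize}
We address both, and we allow $m/n$ to remain bounded.

\subsection{Notation}

Fix $K\ge2$ and $\delta>0$. A random matrix is {\it admissible} if its entries are independent,
centered, of unit variance, and each entry $\xi$ satisfies $\E\exp(\xi^2/K^2)\le2$.
The entries need not be identically distributed. {\bf Throughout, $A$ is admissible and
$m\ge(2+\delta)n$.} (For Gaussian entries and $m\le(2-\delta)n$, the program is unbounded with
probability tending to one, by Wendel's theorem \cite{We}.) Put
$$
\alpha=m/n,\qquad L=\log(m/n),\qquad \ell=\log m.
$$
The rows of $A$ are $a_1,\dots,a_m$, and $A_J$ consists of the columns indexed by $J$.
Vectors in $\R^J$ are extended by zeros. We write $\|\cdot\|$ for the Euclidean or operator norm,
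$B_p$ for the unit ball of $\|\cdot\|_p$, and $\rms Y=(\E\|Y\|^2)^{1/2}$.
Positive parts are taken coordinatewise, and ``largest coordinates'' refers to absolute values.
The letters $g,g'$ denote standard Gaussian vectors, independent of each other and of $A$,
and $\chi$ denotes an indicator. The positive constants $C,\kappa$ depend only on $K,\delta$
and may change from line to line; $C_\eta,\kappa_\eta$ may also depend on $\eta$.

\subsection{Theoretical guarantees}

Define the non-random convex program
\begin{equation}\label{det}
\zeta(c)=\max\big\{\ip cx:\ x\in\R^n,\ s\ge0,\ \cV(x,s)\le s\sqrt n\big\},\qquad
\cV(x,s)=\rms{(Ax+sg-\one)_+}.
\end{equation}
One may think of $x$ as the non-random part of a solution of \eqref{lp}, and of $s$ as the length
of a random correction that restores feasibility.

\begin{theorem}[Asymptotics of $z^*$ for every cost vector]\label{main}
For every $\eta>0$ and every non-random unit vector $c$,
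$$
\Prob\big\{|z^*/\zeta(c)-1|>\eta\big\}\le C_\eta\exp\Big(-\frac{\kappa_\eta\sqrt n}{\log(m/n)}\Big).
$$
In particular, $z^*/\zeta(c)\to1$ in probability whenever $\log m=o(\sqrt n)$.
\end{theorem}

No non-random quantity can play this role in a larger range.

\begin{prop}[Optimality of the range]\label{sharp}
Let $n\to\infty$ and $\log m\ge b\sqrt n$ for a constant $b>0$. There are admissible matrices
with i.i.d.\ rows such that, for $c=e_1$, we have $z^*\ge1$ with probability $1/e+o(1)$ and
$z^*\le\frac2{2+b}+o(1)$ with probability $1-1/e+o(1)$.
\end{prop}

To describe the delocalized case, define $r>0$ by $\Prob\{rg_1>1\}=n/m$, put $V=(rg_1-1)_+$, and set
\begin{equation}\label{param}
\zeta_0=(\alpha\,\E V)^{1/2},\qquad s_0=(\alpha\,\E V^2)^{1/2},\qquad
\sigma^2=\frac{\alpha\Var(V^2)-2s_0^4}{4n\zeta_0^2}.
\end{equation}
Integration by parts gives $\alpha\E Vg_1=r$, and hence $\zeta_0^2+s_0^2=r^2$.
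As $\alpha\to\infty$, the law of $V/r^2$ given $V>0$ tends to the standard exponential law,
with all moments. Therefore
\begin{equation}\label{asym}
\zeta_0\sim r\sim(2L)^{-1/2},\qquad s_0^2\sim2r^4,\qquad \sigma^2\sim\frac1{2nL^3}
\qquad(\alpha\to\infty).
\end{equation}
By continuity, for all $\alpha\ge2+\delta$ the numbers $r$, $\zeta_0$ and $r-s_0$ are of order
$L^{-1/2}$, and $s_0$ is of order $L^{-1}$.

\begin{corollary}[Delocalized cost vectors and the mean width]\label{deloc}
Let $\log m=o(\sqrt n)$. If $\sqrt L\,\|c\|_\infty\to0$, then $\zeta(c)/\zeta_0\to1$.
The spherical mean width of $P$ satisfies $\mathcal W(P)/(2\zeta_0)\to1$ in probability.
\end{corollary}

The hypothesis of \eqref{bot} forces $L=o(n^{1/3})$. So Theorem~\ref{main} and
Corollary~\ref{deloc} contain \cite[Theorem~1.2]{BOT}, including its probability bound.

We turn to fluctuations. Since $z^*=\infty$ with positive probability, moments must be
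taken after a truncation. We use $\bar z=\min(z^*,n)$.

\begin{theorem}[Limiting distribution of $z^*$]\label{clt}
There is an absolute constant $C_0$ with the following property. Let $n\to\infty$, and assume that either
\begin{itemize}
\item[(a)] $c$ is non-random and $\|c\|_\infty\le(\log m)^{-C_0}$, or
\item[(b)] $c$ is uniform on the sphere, independent of $A$, and $\log m\le n^{1/C_0}$.
\end{itemize}
Then $\E\bar z\sim\zeta_0$, $\Var\bar z\sim\sigma^2$, and $(z^*-\E\bar z)/\sigma$ converges in
distribution to $N(0,1)$.
\end{theorem}

\begin{remark}
Part (b) is \cite[Conjecture~6.1]{BOT} in the stated range. An upper bound on $m$ is needed.
With symmetric $\pm1$ entries and $m=4^n$, all sign vectors occur as rows with probability $1-o(1)$.
Then $z^*=\|c\|_\infty$, which has a Gumbel limit. We have not determined the optimal range in (b)
or the weakest delocalization in (a).
\end{remark}

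\begin{remark}
By \eqref{asym}, the standard deviation is much larger than $m^{-1/2}$ when $m/n\to\infty$.
For $n=50$ and $m=10^3,10^4$, formula \eqref{param} gives $\sigma$ close to $0.024$ and $0.009$.
The sample values in \cite[Table~4]{BOT} are $0.024$ and $0.010$.
\end{remark}

\subsection{Review of related literature}

\subsubsection{Random linear programs}
Besides \cite{BOT}, the closest works are \cite{St,AVZ}. Stojnic \cite{St} computed the limit of $z^*$
for Gaussian entries and fixed $m/n$; the quantity $\zeta_0$ is his. He also remarked that
Lindeberg's method should extend it to other distributions. The paper \cite{AVZ} treats delocalized $c$
and $m/n\to\infty$. It allows heavier tails than we do, and with the lower bound of \cite{BOT}
it covers delocalized $c$ beyond $\log m=o(\sqrt n)$. Those cases are not contained in our results.
Non-Gaussian surrogates for empirical risk minimization are studied in \cite{ZLTL}.

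\subsubsection{Random polytopes}
For arbitrary directions, estimates up to constant factors follow from inclusions for random
polytopes \cite{LPRT,GKKMR}. Lemma~\ref{apriori}(a) is a one-sided form of the inclusion in
\cite{LPRT}, and uses the block decomposition of Montgomery-Smith \cite{MS}.
Central limit theorems are known for Gaussian polytopes in fixed dimension \cite{BV} and for
conic intrinsic volumes \cite{GNP}.

\subsubsection{Comparison and cavity methods}
We use Gordon's inequality \cite{Go} and its converse for convex problems, due to Stojnic and to
Thrampoulidis, Oymak and Hassibi (see \cite{TOH}). Transferring such statements to other
distributions by smoothing and moment matching is an established approach \cite{Ch,OT,HS}.
The separation of large coordinates followed by a union bound is as in \cite{OT}.
We need a version in which one dimension is far larger than the other.
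Leave-one-out arguments are standard for perceptrons and regularized regression \cite{Ta,EK}.
Expressing a limiting variance through overlaps of correlated copies is familiar from spin glasses \cite{CDP}.
Our program has no regularizer, and we identify the effect of a single constraint from
near-equality in the Cauchy--Schwarz inequality (Lemma~\ref{cavity}).

\subsection{Organization of the paper}
Section~\ref{secprel} contains the comparison theorem and a priori bounds.
The two halves of Theorem~\ref{main} are proved in Sections~\ref{seclower} and~\ref{secupper}.
The latter also proves Corollary~\ref{deloc} and Proposition~\ref{sharp}.
Section~\ref{secclt} proves Theorem~\ref{clt} and depends only on Section~\ref{secprel}.

\section{Preliminaries}\label{secprel}

\subsection{Standard tools}

For a bounded set $W$ put $\operatorname{wd}(W)=\E\sup_{w\in W}|\ip gw|$. We use the following facts.
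\begin{itemize}
\item[(F1)] The variable $\ip{a_i}x$ is $C\|x\|$--subgaussian, and
$\Prob\{\ip{a_i}x\ge\kappa_0\|x\|\}\ge\kappa_0$ for some $\kappa_0=\kappa_0(K)\in(0,1)$
\cite[Proposition~2.4]{BOT}. Also $\|A\|\le C\sqrt m$ with probability at least $1-2e^{-m}$ \cite{Ve}.
\item[(F2)] If $B$ is an admissible $p\times q$ matrix and $W\subset B_2^p$, then with probability
at least $1-2e^{-t^2}$ we have
$\sup_{w\in W}\big|\|B^\top w\|-\sqrt q\|w\|\big|\le C(\operatorname{wd}(W)+t)$ \cite[Section~9.1]{Ve}.
\item[(F3)] Let $\|x\|_\infty,\|y\|_\infty\le\tau$ and $t>0$. The pair $(\ip{a_i}x,\ip{a_i}y)$ can be
coupled with a centered Gaussian pair of the same covariance so that their distance exceeds $t$ with
probability at most $Ce^{-\kappa t/\tau}$. This is Zaitsev's theorem \cite[Theorem~1.1]{Za}
combined with Strassen's coupling theorem.
\item[(F4)] If $\xi_i$ are independent centered vectors in a Euclidean space, $\|\xi_i\|\le M$ and
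$\sum\E\|\xi_i\|^2\le S$, then $\Prob\{\|\sum\xi_i\|\ge t\}\le2\exp(-t^2/(2S+2Mt))$ \cite{PS}.
\item[(F5)] A convex $1$--Lipschitz function of independent variables with values in $[-1,1]$ deviates
from its mean by more than $t$ with probability at most $Ce^{-\kappa t^2}$ (Talagrand; see \cite[Section~5.2]{Ve}).
\end{itemize}
For independent $C$--subgaussian variables $\xi_1,\dots,\xi_p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{trunc}
\E\exp\Big(\kappa\sum_j\xi_j^2\chi_{\{|\xi_j|>u\}}\Big)\le\exp\big(Cpe^{-\kappa u^2}\big).
\end{equation}
Let $\kappa_1\le1/8$ be a small constant, chosen in Lemma~\ref{apriori}. By \eqref{trunc} there is
$T=C\sqrt L$ such that, for $Y=g\in\R^m$ and for $Y=Ax$ with a fixed unit vector $x$, the norm
$\|(|Y|-T\one)_+\|$ is at most $\kappa_1\sqrt n$ both in $\mathbb L^2$ and with probability at least
$1-e^{-\kappa n}$. We combine this with
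\begin{equation}\label{split}
|\ip wY|\le T\|w\|_1+\|w\|\,\|(|Y|-T\one)_+\|.
\end{equation}

\subsection{A min--max theorem for subgaussian matrices}

Let $U\subset\R^q$ and $W\subset\R^p$ be non-empty compact sets, and let $\psi_1,\psi_2$ be continuous.
For a $p\times q$ matrix $B$ put
\begin{align*}
\Phi(B)&=\min_{u\in U}\max_{w\in W}\big[\ip w{Bu}+\psi_1(u)+\psi_2(w)\big],\\
\phi&=\min_{u\in U}\max_{w\in W}\big[\|u\|\ip gw+\|w\|\ip{g'}u+\psi_1(u)+\psi_2(w)\big].
\end{align*}
For a standard Gaussian matrix $G$ we have $\Prob\{\Phi(G)<\mu\}\le2\Prob\{\phi\le\mu\}$.
If $U,W,\psi_1,-\psi_2$ are convex, then also $\Prob\{\Phi(G)>\mu\}\le2\Prob\{\phi\ge\mu\}$
\cite[Theorem~3]{TOH}.

\begin{prop}\label{minmax}
Let $B$ be admissible, $U\subset B_2\cap d_1B_\infty$ and $W\subset B_2\cap d_2B_\infty\cap DB_1$.
Let $t\ge3$ and $N\ge t^2$, and suppose that $U$ is covered by $e^N$ balls of radius
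$t/(\sqrt q+\operatorname{wd}(W)+t)$. Put $\beta=D\log(2p)/t$ and $\gamma=N/t$, and assume that
\begin{equation}\label{cond}
d_1(\beta+\gamma d_2)\le1,\qquad d_1(\beta^2D+\gamma^2d_2)\le t.
\end{equation}
\begin{itemize}
\item[(a)] If $\Prob\{\phi\ge\mu\}\ge0.9$, then $\Phi(B)\ge\mu-Ct$ with probability at least $1-4e^{-t^2}$.
\item[(b)] If $U,W,\psi_1,-\psi_2$ are convex and $\Prob\{\phi\le\mu\}\ge0.9$, then
$\Phi(B)\le\mu+Ct$ with probability at least $1-4e^{-t^2}$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Smoothing.} Let $f_0(y)=\max_{w\in W}[\ip wy+\psi_2(w)]$; its gradient lies in $W$ almost everywhere.
Let $Y\in\R^p$ have independent coordinates with the logistic density $h$, which satisfies $|h'|,|h''|\le h$. Put
$$
f(y)=\E f_0(y+Y/\beta),\qquad \nu_i(y)=\E|\partial_if_0(y+Y/\beta)|.
$$
Then $|f-f_0|\le D\,\E\|Y\|_\infty/\beta\le Ct$ and $\nu\in B_2\cap d_2B_\infty\cap DB_1$.
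Differentiating the density gives
$$
|\partial_i^kf|\le\beta^{k-1}\nu_i\quad(k=1,2,3),\qquad|\partial_i\nu_i|\le\beta\nu_i.
$$
In the intersection of $U$ with each closed ball of the covering choose a minimizer of $\psi_1$,
and let $U'$ be the set of these points. Define
$$
\mathcal Z(B)=\sum_{u\in U'}e^{-\gamma(f(Bu)+\psi_1(u))},\qquad F=-\gamma^{-1}\log\mathcal Z.
$$
By (F2), $|F(B)-\Phi(B)|\le Ct$ with probability at least $1-2e^{-t^2}$.
The function $F$ is $1$--Lipschitz in the Hilbert--Schmidt norm.

{\bf Derivatives.} Let $\partial$ denote differentiation in the entry $(i,j)$, and define $M_{ij}(u)\ge0$ by
$$
M_{ij}^3=\gamma|u_j|^3\big(\beta^2\nu_i(Bu)+\gamma^2\nu_i(Bu)^3\big).
$$
Then $\gamma|\partial^kf(Bu)|\le\gamma|u_j|^k\beta^{k-1}\nu_i\le M_{ij}^k$ for $k=1,3$, and hence also for $k=2$.
Write $[\,\cdot\,]$ for the average over $U'$ with weights proportional to the terms of $\mathcal Z$.
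We get $|\partial^k\mathcal Z|\le C\mathcal Z[M_{ij}^k]$ for $k\le3$.
Let $H=e^{\pm tF}=\mathcal Z^{\mp t/\gamma}$. Since $t\le\gamma$, H\"older's inequality and \eqref{cond} give
$$
|\partial^3H|\le CR_{ij},\qquad\text{where}\quad R_{ij}=\frac t\gamma H\,[M_{ij}^3]\quad\text{and}\quad
\sum_{i,j}R_{ij}\le t^2H.
$$
Moreover $|\partial R_{ij}|\le Cd_1(\beta+\gamma d_2)R_{ij}\le CR_{ij}$.

{\bf Interpolation.} Let $B^\tau=\sqrt\tau B+\sqrt{1-\tau}\,G$, with $G$ independent of $B$.
Let $\xi$ be its entry $(i,j)$ and $\dot\xi=d\xi/d\tau$. Then $\E\dot\xi=\E\dot\xi\xi=0$.
Expand $\partial H$ to first order around $\xi=0$, and let $R_{ij}^0$ be the value of $R_{ij}$ there.
Since $R_{ij}^0$ is independent of $(\xi,\dot\xi)$ and $R_{ij}(B^\tau)\ge e^{-C|\xi|}R_{ij}^0$, we obtain
$$
|\E\,\dot\xi\,\partial H(B^\tau)|\le C\,\E\big(|\dot\xi|\xi^2e^{C|\xi|}\big)\,\E R_{ij}^0
\le\frac C{\sqrt{\tau(1-\tau)}}\,\E R_{ij}(B^\tau).
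$$
Summing over $i,j$ and integrating in $\tau$ gives $\E H(B)\le e^{Ct^2}\E H(G)$.
By Gaussian concentration, $\E H(G)\le\exp(\pm t\E F(G)+t^2/2)$. Markov's inequality now shows that
$$
\Prob\{|\Phi(B)-\E F(G)|>Ct\}\le4e^{-t^2}.
$$
This holds for $B=G$ too. In case (a), $\Prob\{\Phi(G)<\mu-1\}\le0.2$, so $\E F(G)\ge\mu-Ct$.
Case (b) is symmetric.
\end{proof}

If $U\subset R_1B_2$ and $W\subset R_2B_2$, we apply the proposition to $U/R_1$ and $W/R_2$.
We call $R_1,R_2$ the {\it radii}. The parameters $d_1,d_2,D,N$ then refer to the rescaled sets,
and the error is $CtR_1R_2$.

\subsection{Bounds on feasible points}

For $S\subset[m]$ let $P_S=\{x:\ip{a_i}x\le1,\ i\in S\}$. Write $x_\perp=x-\ip cxc$.
Let $C_1$ be a sufficiently large absolute constant.

\begin{prop}\label{primal}
Let $n$ be large, $n^{-1/10}\le\eps\le\ell^{-C_1}$, $|S|\ge(1-\eps)m$ and $\theta\in(0,1]$.
Write $x=x'+x''$, where $x''$ consists of the coordinates with $|x_j|>\eps$.
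With probability at least $1-e^{-\sqrt n}$, every $x\in P_S\cap\ell B_2$ satisfies
\begin{equation}\label{prim}
r\|x'\|-(1+\theta^2)s_0\|x'_\perp\|+\kappa\theta\zeta_0^2\|x''\|\le\zeta_0^2+\eps^{1/5}.
\end{equation}
Consequently, $P_S\subset CB_2$ with probability at least $1-e^{-\sqrt n}$.
\end{prop}

\begin{proof}
Fix $J\subset[n]$ with $|J|\le\ell^2/\eps^2$ and $y\in\R^J\cap\ell B_2$, and condition on $A_J$.
We apply Proposition~\ref{minmax}(a) to the $S\times J^c$ submatrix of $A$, with
\begin{gather*}
U=\R^{J^c}\cap\ell B_2\cap\eps B_\infty,\qquad W=\{w\in\R_+^S:\|w\|_1\le\ell,\ \|w\|_\infty\le\ell/n\},\\
\psi_1(u)=(1+\theta^2)s_0\|u_\perp\|-r\|u\|,\qquad\psi_2(w)=\ip w{Ay-\one}.
\end{gather*}
The radii are $\ell$ and $\ell/\sqrt n$. Take $d_1=\eps$, $d_2=n^{-1/2}$, $D=\sqrt n$,
$t=\eps^{1/4}\sqrt n$ and $N=2n\ell$. The left sides in \eqref{cond} are at most
$C\ell\eps^{3/4}$ and $C\ell^2\sqrt{\eps n}$, so \eqref{cond} holds.

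To bound $\phi$, put $V_i=(rg_i-1)_+$ and use the test vector
$$
w_i=\frac{V_i}n\Big(1+\theta\big(\chi_{\{\ip{a_i}y>0\}}-\Prob\{\ip{a_i}y>0\}\big)\Big),\qquad i\in S.
$$
Averaging over both $A_J$ and $g$, and using (F1) in the last estimate, we find
$$
\E\|w\|_1\le\zeta_0^2,\quad\E\ip wg\ge(1-\eps)r,\quad n\E\|w\|^2\le(1+\theta^2)s_0^2,\quad
\E\ip w{Ay}\ge\kappa\theta\zeta_0^2\|y\|.
$$
The event $V_i>0$ has probability $n/m$, and given this event $V_i$ is stochastically dominated by $r|g_1|$.
So each of the four sums (the last divided by $\|y\|$) has the form $n^{-1}\sum\xi_i$ with independent terms and
$\sum\E|\xi_i|^k\le n\,k!\,(C\ell)^k$. By Bernstein's inequality, all four are within $\eps^{1/4}$ of their
means except with probability $8\exp(-\kappa\sqrt\eps\,n/\ell^2)$.
By Markov's inequality, outside a set of $A_J$ of probability $\exp(-n^{0.9})$, this has conditional probability
at least $0.99$. With conditional probability at least $0.99$ we also have $\|w\|_\infty\le\ell/n$,
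$\|g'\|\le\sqrt n+C$ and $|\ip{g'}c|\le C$. Then $w\in W$ and $\ip{g'}u\ge-\sqrt n\|u_\perp\|-C\ell$ on $U$, so
$$
\phi\ge\kappa\theta\zeta_0^2\|y\|-\zeta_0^2-C\ell^2\eps^{1/4}.
$$
Thus $\Phi$ satisfies a bound of the same form except with probability $2\exp(-n^{0.9})$.

Take a union bound over $J$ and over $y$ in an $m^{-2}$--net; there are at most $\exp(C\ell^3n^{1/5})$ choices.
For $x\in P_S\cap\ell B_2$, let $J$ be the support of $x''$, let $y$ be a net point near $x''$, and take $u=x'$.
If $\|A\|\le C\sqrt m$, then $\ip w{A(u+y)-\one}\le1/m$ for all $w\in W$. This gives \eqref{prim}.

If $\theta$ is a small constant, then $(1+\theta^2)s_0\le(1-\kappa)r$, and \eqref{prim} yields
$P_S\cap\ell B_2\subset CB_2$. As $P_S$ is convex and contains $0$, it lies in $CB_2$.
\end{proof}

Let $Q=C(B_1^n+L^{-1/2}B_2^n)$, with a sufficiently large constant $C$. Its support function is
$h_Q(y)=C(\|y\|_\infty+\|y\|/\sqrt L)$. If $x\in Q$, $k\ge L$, and $J$ contains the $k$ largest coordinates of $x$, then
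\begin{equation}\label{flat}
\|x_{J^c}\|\le C/\sqrt L,\qquad\|x_{J^c}\|_\infty\le C/\sqrt{kL}.
\end{equation}
Recall that $z^*=\min\{\|w\|_1:w\ge0,\ A^\top w=c\}$ by linear programming duality.

\begin{lemma}\label{apriori}
With probability at least $1-Ce^{-\kappa\sqrt n}$:
{\rm(a)} $P\subset Q$; {\rm(b)} every $w$ with $A^\top w=c$ satisfies $\|w\|\le C\sqrt{L/n}\,\|w\|_1$.
\end{lemma}

\begin{proof}
(a) For bounded $\alpha$, use Proposition~\ref{primal} with $\eps=n^{-1/10}$.
For large $\alpha$, choose an integer $k\ge\kappa L$ with $\kappa_0^{k+1}\ge\alpha^{-1/2}$.
Order the coordinates of $x$ so that $|x_1|\ge|x_2|\ge\cdots$. Apply (F1) to each block of two partitions of $[n]$:
the first $k$ singletons and the rest, and the residue classes modulo $k$.
It follows that $\ip{a_i}x$ is at least
$$
\kappa_0\max\Big(\sum_{j\le k}|x_j|,\ \Big(k\sum_{j>k}x_j^2\Big)^{1/2}\Big)
$$
with probability at least $\alpha^{-1/2}$. Hence
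\begin{equation}\label{ms}
\Prob\{\ip{a_i}x\ge2\}\ge\alpha^{-1/2}\qquad\text{for }x\notin\operatorname{int}Q.
\end{equation}
Take a $\kappa\alpha^{-1/4}$--net in $\partial Q$ of size at most $e^{CnL}$. By Chernoff's bound, except with probability
$\exp(CnL-n\sqrt\alpha/8)$, each net point has $\ip{a_i}x\ge2$ for at least $n\sqrt\alpha/2$ rows.
If also $\|A\|\le C\sqrt m$ and $\kappa$ is small, then $P\cap\partial Q=\emptyset$, and so $P\subset Q$.

(b) Let $W=\{w:\|w\|=1,\ T\|w\|_1\le\kappa_1\sqrt n\}$. By \eqref{split}, $\operatorname{wd}(W)\le2\kappa_1\sqrt n$, and
$|\ip w{Ac}|\le\sqrt n/4$ on $W$ with probability at least $1-e^{-\kappa n}$.
If $\kappa_1$ is small, (F2) gives $\|A^\top w\|\ge\sqrt n/2$ on $W$ with probability at least $1-2e^{-\kappa n}$.
But $A^\top w=c$ implies $\|A^\top w\|=\ip w{Ac}$, so $w/\|w\|\notin W$.
\end{proof}

\subsection{The non-random program}

\begin{lemma}\label{detlem}
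Let $\eta>0$ be small and $s\ge0$.
\begin{itemize}
\item[(a)] If $\cV(x,s)\le\sqrt n(s+L^{-1/2})$, then $s\le C/\sqrt L$ and $x\in Q$.
\item[(b)] $\zeta(c)\ge\kappa/\sqrt L$. If $\rms{(Ax+sg-(1+\eta)\one)_+}\le\sqrt n(s+\eta/\sqrt L)$, then
$\ip cx\le(1+C\eta)\zeta(c)$.
\item[(c)] Let $\hat A$ be obtained by replacing the columns of $A$ outside a set $J$ with independent standard Gaussian
columns. If $x\in Q$ and $\|x_{J^c}\|_\infty\le\kappa_\eta/L$, then
$$
\rms{(\hat Ax+sg-(1+\eta)\one)_+}\le\rms{(Ax+sg-\one)_+}+\eta\sqrt{n/L},
$$
and the same holds with $A$ and $\hat A$ exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\cV$ does not increase when $s$ or some coordinates of $x$ are set to zero.

(a) Pairing with $(rg-\one)_+$ gives $s_0\cV(0,s)\ge\sqrt n(rs-\zeta_0^2)$.
Thus $(r-s_0)s\le\zeta_0^2+s_0/\sqrt L$, so $s\le C/\sqrt L$. Then $\cV(x,0)^2\le Cn$.
This gives $x\in Q$, by \eqref{ms} for large $\alpha$ and by (F1) for bounded $\alpha$.

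(b) Let $s'=\kappa/\sqrt L$ with $\kappa$ small. The subgaussian tail bound gives $\cV(y,s')\le s'\sqrt n/2$
whenever $\|y\|\le s'$. So $\zeta(c)\ge s'$. For the second claim, take the convex combination of $(x,s)/(1+\eta)$
and $(0,s')$ with weight $C\eta$ on the latter. It is feasible in \eqref{det}.

(c) Keep the columns in $J$, and couple $\ip{a_i}{x_{J^c}}$ with its Gaussian counterpart by (F3).
The difference $\xi$ satisfies
$$
\E(|\xi|-\eta)_+^2\le(\E\xi^4\cdot\Prob\{|\xi|>\eta\})^{1/2}\le Ce^{-\kappa\eta L/\kappa_\eta}\le\eta^2/(\alpha L)
$$
if $\kappa_\eta$ is small. Sum over the rows and use the triangle inequality.
\end{proof}

\section{The lower bound on $z^*$}\label{seclower}

\subsection{Setting for both bounds}

Fix a small $\eta>0$. It suffices to prove Theorem~\ref{main} with $C\eta$ in place of $\eta$, and
for $\vartheta=L/\sqrt n$ smaller than any given function of $\eta$.
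In the proof of the theorem, $o(\cdot)$ refers to $\vartheta\to0$, which forces $n\to\infty$.
An event is {\it likely} if it fails with probability at most $C_\eta e^{-\kappa_\eta/\vartheta}$.
In particular, a failure probability of $Cme^{-\kappa\sqrt n}$ is allowed.

Let $R=C/\sqrt L$ and $\rho=C\sqrt{L/n}$ with large constants, and put $d_2=\rho n^{1/4}/\eta=C\sqrt\vartheta/\eta$.
Let $k=\lceil M\vartheta n\rceil$, where $M$ is large in terms of $\eta$. Then $L\sqrt n\le k=o(n)$. Define
\begin{gather*}
U_J=\{u\in\R^{J^c}:\|u\|\le R,\ \|u\|_\infty\le R/\sqrt k\},\\
W_0=\{w\in\R_+^m:\|w\|_1\le2,\ \|w\|\le\rho\},\qquad W=W_0\cap d_2\rho B_\infty.
\end{gather*}
By \eqref{split}, $\operatorname{wd}(W)\le C\sqrt L$. We claim that Proposition~\ref{minmax} applies to $A_{J^c}$,
any compact subset of $U_J$, and $W$, with error $C\eta$ and failure probability $4e^{-\eta^2n}$.
Take radii $R,\rho$ and $d_1=k^{-1/2}$, $D=2/\rho$, $t=\eta\sqrt n$, $N=C_\eta n$. Since $\ell/L\le C\log n$,
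$$
d_1\beta\le C_\eta n^{-1/4}\log n,\quad d_1\beta^2D\le C_\eta n^{1/4}\log^2n,\quad
d_1\gamma d_2\le\frac{C_\eta}{\sqrt M},\quad d_1\gamma^2d_2\le\frac{C_\eta\sqrt n}{\sqrt M},
$$
with constants independent of $M$. So \eqref{cond} holds for large $M$, which we now fix.

\subsection{Proof of the lower bound in Theorem~\ref{main}}

Let $(x,s)$ be optimal in \eqref{det}, and let $J$ index the $k$ largest coordinates of $x$. Put $u_0=x_{J^c}$.
By Lemma~\ref{detlem}(a) and \eqref{flat}, $2u_0\in U_J$ and $s\le R/2$. Define
$$
U=\{u\in U_J:\ip c{u-u_0}\ge-\eta/\sqrt L\},\qquad X=x_J+U.
$$
Every $y\in X$ satisfies $\|y\|\le C$ and $\ip cy\ge(1-C\eta)\zeta(c)$.

{\bf Step 1.} We show that it is likely that
\begin{equation}\label{low1}
\min_{y\in X}\max_{w\in W}\ip w{Ay-\one}\le C\eta.
\end{equation}
Put $\bar s=(\|u_0\|^2+s^2)^{1/2}$ and $Y=(Ax_J+\bar sg-(1+\eta)\one)_+$.
As $\|u_0\|_\infty=o(1/L)$, Lemma~\ref{detlem}(c) gives $\rms Y\le\sqrt n(s+\eta/\sqrt L)$.
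It is likely that $\|Y\|_\infty\le n^{1/4}$. The variables $\min(Y_i^2,\sqrt n)$ have total second moment at most
$Cn^{3/2}/L$. Applying (F4) to them with deviation $\eta^2n/L$ shows that
\begin{equation}\label{low2}
\|Y\|\le\sqrt n(s+2\eta/\sqrt L)
\end{equation}
is likely. By Markov's inequality, it is likely that \eqref{low2} has probability at least $0.99$ given $A_J$.
Condition on such an $A_J$.

We use Proposition~\ref{minmax}(b) with $\psi_1=0$ and $\psi_2(w)=\ip w{Ax_J-\one}$.
Let $\bar g$ be $g'\in\R^{J^c}$ with the coordinates exceeding $\sqrt{n/k}$ in absolute value set to zero,
and put $u=u_0-s\bar g/\sqrt n$. Since $n/k\to\infty$, Chebyshev's inequality shows that with probability $1-o(1)$,
$$
u\in U,\qquad\|u\|=\bar s+o(L^{-1/2}),\qquad\ip{g'}u=-s\sqrt n+o(\sqrt{n/L}).
$$
Also $\sup_W|\ip gw|\le C\sqrt L$ with probability at least $0.99$. On these events and \eqref{low2}, every $w\in W$ satisfies
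$$
\|u\|\ip gw+\|w\|\ip{g'}u+\psi_2(w)\le\eta\|w\|_1+\|w\|(\|Y\|-s\sqrt n)+o(1)\le C\eta.
$$
So $\Prob\{\phi\le C\eta\}\ge0.9$, and \eqref{low1} follows.

{\bf Step 2.} We pass from $W$ to $W_0$. Let $\mathcal L(w,y)=\ip w{Ay-\one}-\eta\|w\|^2/\rho^2$,
and let $\hat w$ maximize $\min_{y\in X}\mathcal L(w,y)$ over $W_0$.
Consider the game $\mathcal L$ with the additional restriction $w_i=0$. By the minimax theorem it has a value $\mu_i$.
Let $y^i$ be an optimal choice of the minimizing player, selected independently of $a_i$.
Since $W_0$ is closed under setting a coordinate to zero,
$$
\mu_i\le\mathcal L(\hat w,y^i)\le\mu_i+\hat w_i\ip{a_i}{y^i}-\eta\hat w_i^2/\rho^2.
$$
It is likely that $\ip{a_i}{y^i}\le n^{1/4}$ for all $i$. Then $\|\hat w\|_\infty\le d_2\rho$, that is, $\hat w\in W$.
The penalty is at most $\eta$ on $W_0$, so \eqref{low1} gives
$$
\max_{w\in W_0}\min_{y\in X}\ip w{Ay-\one}\le C\eta.
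$$
By Lemma~\ref{apriori}, it is likely that an optimal dual solution $w^*$ exists and $w^*/z^*\in W_0$.
For this vector the last inequality reads $\min_{y\in X}\ip cy/z^*-1\le C\eta$.
Hence $z^*\ge(1-C\eta)\zeta(c)$. \qed

\section{The upper bound on $z^*$}\label{secupper}

We keep the setting of Section~\ref{seclower}. Let $J_0$ index the $\lceil k/\eta^2\rceil$ largest coordinates of $c$,
and put $\bar c=\|c_{J_0^c}\|$. Then $|J_0|=o(n)$ and $\|c_{J_0^c}\|_\infty\le\eta/\sqrt k$.

\subsection{A dual test vector}

\begin{lemma}\label{dualvec}
There are a number $\theta$ and a non-negative random vector $\lambda\in\R^m$, with $\lambda_i$ a function of
$((a_i)_{J_0},g_i)$, such that $(1-C\eta)/\zeta(c)\le\theta\le C\sqrt L$ and
$$
\E\|\lambda\|_1=1,\qquad\E A_{J_0}^\top\lambda=\theta c_{J_0},\qquad
\E\ip\lambda g=\big(\theta^2\bar c^2+n\rms\lambda^2\big)^{1/2},\qquad\rms\lambda\le\rho/2.
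$$
Moreover, each $\eta\lambda_i/\rho^2$ is $C$--subgaussian.
\end{lemma}

\begin{proof}
Let $g^1,g^2$ be independent standard Gaussian vectors. Maximize $\ip cy+\bar cs_1$ over
$(y,s_1,s_2)\in\R^{J_0}\times\R^2$ subject to
$$
\rms v\le\sqrt n(s_2+\eta/\sqrt L),\qquad v=(Ay+s_1g^1+s_2g^2-\one)_+.
$$
We may assume $s_2\ge0$. Let $\hat A$ have Gaussian columns outside $J_0$.
Lemma~\ref{detlem}(a), applied to $\hat A$, gives $s_2\le C/\sqrt L$ and $y+s_1u\in Q$ for every unit vector
$u\in\R^{J_0^c}$. Taking $u$ with equal coordinates gives $|s_1|\le C/\sqrt L$.
So the maximum $\hat\zeta$ is attained; fix a maximizer.

We claim that $\hat\zeta\le(1+C\eta)\zeta(c)$. If $\bar c<\eta$, replace $s_1$ by zero, which costs at most
$C\eta/\sqrt L$, and use Lemma~\ref{detlem}(b). If $\bar c\ge\eta$, the vector $x=y+s_1c_{J_0^c}/\bar c$ has
$\|x_{J_0^c}\|_\infty\le C/\sqrt{kL}=o(1/L)$, and parts (c) and (b) of that lemma apply.

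The origin is strictly feasible and the constraint is active at the maximizer. Thus $\rms v\ge\eta\sqrt{n/L}$,
and the Lagrange conditions give, for some $\mu>0$,
$$
\E A_{J_0}^\top v=\mu c_{J_0},\qquad\E\ip v{g^1}=\mu\bar c,\qquad\E\ip v{g^2}=\sqrt n\,\rms v.
$$
Hence $\rms v^2=\mu\hat\zeta+s_2\sqrt n\rms v-\E\|v\|_1$, so $\E\|v\|_1\le\mu\hat\zeta$.
Put $\lambda=v/\E\|v\|_1$ and $\theta=\mu/\E\|v\|_1\ge1/\hat\zeta$.

The third Lagrange condition shows that $s_2\ne0$. Define $g=(s_1g^1+s_2g^2)/(s_1^2+s_2^2)^{1/2}$.
Then $\lambda_i$ is non-decreasing in $g_i$ and independent of the orthogonal combination of $g^1,g^2$.
This gives the formula for $\E\ip\lambda g$.

By \eqref{split}, $\E\ip\lambda Y\le T+\frac12\sqrt n\rms\lambda$ for $Y=g$ and for $Y=Ac_{J_0}/\|c_{J_0}\|$.
The first choice gives $\sqrt n\rms\lambda\le2T$ and $\theta\bar c\le2T$. The second then gives $\theta\|c_{J_0}\|\le2T$.
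Finally, $\lambda=v\rms\lambda/\rms v\le\rho^2v/\eta$, and $v_i$ is $C$--subgaussian.
\end{proof}

Let $\mathcal J$ be the family of sets $J\supset J_0$ with $|J\setminus J_0|\le k$. It has $e^{o(n)}$ members.

\begin{lemma}\label{dualconc}
It is likely that for all $J\in\mathcal J$,
\begin{equation}\label{good}
\begin{gathered}
\lambda\in W,\qquad\|\lambda\|_1\le1+\eta,\qquad h_Q(A_J^\top\lambda-\theta c_J)\le C\eta,\\
\ip\lambda g\ge(\theta^2\bar c^2+n\|\lambda\|^2)^{1/2}-C\eta\sqrt L.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i^>$ consist of the entries of $(a_i)_{J_0}$ exceeding $n^{1/8}$ in absolute value. Consider the independent vectors
$$
\xi_i=\lambda_i\cdot\big((a_i)_{J_0}/\sqrt L,\ a_i^>,\ g_i,\ 1,\ \lambda_i/\rho^2\big).
$$
Let $\mathcal E_i$ be the event that $\|(a_i)_{J_0}\|\le C|J_0|^{1/2}$ and that $\|a_i^>\|$, $|g_i|$ and
$\eta\lambda_i/\rho^2$ are at most $n^{1/4}$. By \eqref{trunc} it fails with probability at most $Ce^{-\kappa\sqrt n}$.
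So $\bigcap\mathcal E_i$ is likely, and multiplying the summands below by $\chi_{\mathcal E_i}$ changes the means
of the sums by $o(1)$.

On $\mathcal E_i$ we have $\lambda_i\le d_2\rho$ and $\|\xi_i\|\le C_\eta n^{1/4}\lambda_i\le C_\eta\vartheta$. Also
$\sum\E\|\xi_i\|^2\chi_{\mathcal E_i}\le C_\eta\sqrt n\rho^2\le C_\eta\vartheta$.
By (F4), it is likely that $\|\sum(\xi_i-\E\xi_i)\|\le\eta^2$.
For each $j\in J_0$, (F4) also shows that $\sum_i\lambda_iA_{ij}\chi_{\{|A_{ij}|\le n^{1/8}\}}\chi_{\mathcal E_i}$
is within $\eta$ of its mean except with probability $2\exp(-\kappa_\eta n^{1/8}/\vartheta)$.
A union bound over $j$ now gives \eqref{good} for $J=J_0$.

Given $\lambda\in W$, the coordinates $(A^\top\lambda)_j$, $j\notin J_0$, are independent and $C\rho$--subgaussian.
So it is likely that for all $J'\subset J_0^c$ with $|J'|\le k$,
$$
\|A_{J'}^\top\lambda\|_\infty\le\rho n^{1/4}=o(1),\qquad\|A_{J'}^\top\lambda\|\le C\rho\sqrt{k\log(en/k)}=o(\sqrt L).
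$$
Finally, $\|c_{J'}\|_\infty\le\eta/\sqrt k$ and $\|c_{J'}\|\le\eta$, so $h_Q(\theta c_{J'})\le C\eta$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{main}}

For a given $J$, the event \eqref{good} depends only on $(A_J,g)$. Call $A_J$ {\it good} if this event has
probability at least $0.95$ given $A_J$. By Lemma~\ref{dualconc} and Markov's inequality, it is likely that
$A_J$ is good for all $J\in\mathcal J$ simultaneously.

Fix $J\in\mathcal J$ and condition on a good $A_J$. Apply Proposition~\ref{minmax}(a) to $A_{J^c}$, $U_J$ and $W$, with
$$
\psi_1(u)=-\theta\ip cu,\qquad\psi_2(w)=-\|w\|_1-h_Q(A_J^\top w-\theta c_J).
$$
Given \eqref{good}, with probability $1-o(1)$ we have
$\big\|\|\lambda\|g'-\theta c_{J^c}\big\|^2\le n\|\lambda\|^2+\theta^2\bar c^2+o(L)$.
The choice $w=\lambda$ then gives
$$
\phi\ge\psi_2(\lambda)+\min_{u\in U_J}\|u\|\Big(\ip g\lambda-\big\|\|\lambda\|g'-\theta c_{J^c}\big\|\Big)\ge-1-C\eta.
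$$
So $\Phi(A_{J^c})\ge-1-C\eta$ except with conditional probability $4e^{-\eta^2n}$.
By a union bound, it is likely that this holds for all $J\in\mathcal J$ and that $P\subset Q$.

Let $x\in P$, and choose $J\in\mathcal J$ containing its $k$ largest coordinates. By \eqref{flat}, $x_{J^c}\in U_J$.
Since $\pm x_J\in Q$, there is $w\in W$ with
$$
-1-C\eta\le\ip w{Ax_{J^c}}+\psi_1(x_{J^c})+\psi_2(w)\le\ip w{Ax-\one}-\theta\ip cx\le-\theta\ip cx.
$$
Thus $z^*\le(1+C\eta)/\theta$, and Lemma~\ref{dualvec} gives $z^*\le(1+C\eta)\zeta(c)$. \qed

\subsection{Applications, and optimality of the range}

\begin{proof}[Proof of Corollary~\ref{deloc}]
For a Gaussian matrix, the constraint in \eqref{det} reads $\|x\|^2\le t^2-\alpha\E(tg_1-1)_+^2$, where $t^2=\|x\|^2+s^2$.
The right side has derivative $2t(1-\alpha\Prob\{tg_1>1\})$, so it is largest at $t=r$. The value is therefore $\zeta_0$.

Take an optimal $x\in Q$ in \eqref{det}, either for $A$ or for the Gaussian matrix.
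At most $C_\eta L$ of its coordinates exceed $\kappa_\eta/L$ in absolute value, so their absolute values sum to at most $C_\eta$.
Setting them to zero preserves feasibility and costs at most $C_\eta\|c\|_\infty=o(L^{-1/2})$.
By Lemma~\ref{detlem}(c) with $J=\emptyset$ and Lemma~\ref{detlem}(b), each of $\zeta(c),\zeta_0$ is at most
$1+C\eta+o(1)$ times the other.

Recall that $\mathcal W(P)=2\E_cz^*$ for $c$ uniform on the sphere. Here $\E\sqrt L\|c\|_\infty\to0$, so
$z^*/\zeta_0\to1$ in probability. On $\{P\subset Q\}$ we have $z^*/\zeta_0\le C(1+\sqrt L\|c\|_\infty)$.
Hence $\E|z^*/\zeta_0-1|\chi_{\{P\subset Q\}}\to0$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let all columns but the first be standard Gaussian. Let $A_{i1}=\pm\sqrt\ell$ with probability $1/m$ each,
and otherwise $A_{i1}=\pm\theta$ with equal probabilities. Unit variance forces $\theta<1$ and $\theta\to1$,
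and the matrix is admissible with $K=2$ for large $n$.

With probability $1/e+o(1)$ no entry $A_{i1}$ equals $\sqrt\ell$. Then $e_1\in P$ and $z^*\ge1$.
Otherwise, up to probability $o(1)$, some row equals $(\sqrt\ell,a)$ with $\|a\|\le2\sqrt n$,
and at least $m/3$ rows begin with $\theta$.
By \cite[Proposition~5.1]{BOT}, with probability $1-o(1)$ the convex hull of the Gaussian parts of the latter rows
contains the centered ball of radius $(1-o(1))\sqrt{2\log(m/3n)}\ge\sqrt\ell$. So every $(t,y)\in P$ satisfies
$$
\theta t+\sqrt\ell\,\|y\|\le1,\qquad\sqrt\ell\,t\le1+2\sqrt n\,\|y\|.
$$
Eliminating $\|y\|$ gives $t\le\ell^{-1/2}+\frac2b(1-\theta t)$, that is, $t\le\frac2{2+b}+o(1)$.
\end{proof}

\section{Limiting distribution of the optimal objective value}\label{secclt}

Until the last paragraph of the section, $c$ is non-random, $n\to\infty$, and
\begin{equation}\label{eps}
n^{-1/10}\le\eps\le\ell^{-C_1},\qquad\|c\|_\infty\le\eps^2.
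\end{equation}
We take $C_0=10C_1$. In Theorem~\ref{clt}(a), \eqref{eps} holds with $\eps=\|c\|_\infty^{1/5}$.

A quantity is {\it negligible} if its absolute value is at most $C\ell^{b}\eps^{b'}$ with absolute constants
$b\ge0$, $b'>0$ that do not depend on $C_1$. We write $X\approx Y$ if $X-Y$ is negligible.
Only finitely many such bounds occur, so for large $C_1$ all of them are $O(\ell^{-10})$.
An event holds {\it with overwhelming probability} (w.o.p.) if it fails with probability $m^{-\omega(1)}$.
All variables below have moments of each fixed order bounded by a power of $m$, so exceptional events contribute
$m^{-\omega(1)}$ to expectations. All estimates are uniform in the row indices.

Two observations will be used repeatedly.
\begin{itemize}
\item[(G1)] {\it Coupling.} Let $y,y'$ be independent of $a_i$. Suppose that w.o.p.\ their sup-norms are negligible and
their Gram matrix is $\approx\Sigma$, where $\Sigma$ is positive semidefinite. Then, conditionally on $y,y'$, the pair
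$(\ip{a_i}y,\ip{a_i}{y'})$ can be coupled with an $N(0,\Sigma)$ pair at negligible distance w.o.p.
This follows from (F3) with $t=\tau\ell^2$ and from $\|\Sigma^{1/2}-\tilde\Sigma^{1/2}\|\le\|\Sigma-\tilde\Sigma\|^{1/2}$.
\item[(G2)] {\it Shifts.} A negligible shift changes the density of $X\sim N(0,r^2)$ on $[-\ell,\ell]$ by a factor $\approx1$.
So, for the non-negative functions of $X$ used below, it changes the expectation by a factor $\approx1$ and an additive
term $m^{-\omega(1)}$.
\end{itemize}

\subsection{Near-optimal solutions}

Let $\cC_S=\{y\in P_S:\ip cy\ge\zeta_0-\eps^{1/5}\}$. Let $w$ be a basic optimal dual solution, so that
$w\ge0$, $A^\top w=c$, $\|w\|_1=z^*$, and $w$ has at most $n$ non-zero coordinates. Set $w=0$ if $z^*>\ell$.

\begin{prop}\label{stable}
Let $|S|\ge(1-\eps)m$. Then w.o.p.\ $P_S\subset CB_2$, the set $\cC_S$ has negligible diameter, and all $y\in\cC_S$ satisfy
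$$
\ip cy\approx\zeta_0,\qquad\|y\|\approx r,\qquad\|y\|_\infty\approx0.
$$
Moreover, w.o.p.\ $z^*\ge\zeta_0-\eps^{1/5}$ and $n\|w\|^2\approx s_0^2/\zeta_0^2$.
\end{prop}

\begin{proof}
Since $r^2(p^2+p'^2)=(\zeta_0p+s_0p')^2+(s_0p-\zeta_0p')^2$, for $|p|,|p'|\le C$ we have
\begin{equation}\label{cs}
r\sqrt{p^2+p'^2}\ge\zeta_0p+s_0p'+\kappa(s_0p-\zeta_0p')^2.
\end{equation}

{\bf Primal solutions.} Proposition~\ref{primal} gives $P_S\subset CB_2$. For $y\in\cC_S$ write $y=y'+y''$ as there,
and put $p=\ip c{y'}$, $p'=\|y'_\perp\|$. We have $|\ip c{y''}|\le\eps^2\|y''\|_1\le C\eps$.
Combining \eqref{cs} with \eqref{prim} for $\theta=\eps^{1/10}$, we get
$$
\zeta_0(p-\zeta_0)+\kappa(s_0p-\zeta_0p')^2+\kappa\eps^{1/10}\zeta_0^2\|y''\|\le C\eps^{1/5}.
$$
The first term is at least $-C\eps^{1/5}$. Hence $p\approx\zeta_0$, $p'\approx s_0$ and $\|y''\|\approx0$,
which gives the three estimates. As $\cC_S$ is convex and all its points have norm $\approx r$,
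the parallelogram identity shows that its diameter is negligible.

{\bf Dual solutions.} By the first part and Lemma~\ref{apriori}(b), w.o.p.\ $\|w\|_1\le C/\sqrt L$ and
$\|w\|\le R:=C/\sqrt n$. Fix $I\subset[m]$ with $|I|=\lceil\eps n\rceil$ and $y\in\R^I\cap RB_2$.
Condition on the rows in $I$, and put $\xi=-A^\top y$. Apply Proposition~\ref{minmax}(a) to minus the transpose of
the remaining rows, with
\begin{gather*}
U=\{u\in\R_+^{I^c}:|\operatorname{supp}u|\le n,\ \|u\|\le R,\ \|u\|_\infty\le R/(\eps\sqrt n)\},\\
W=\{x\in\R^n:\|x\|=r,\ \|x\|_\infty\le4\eps^2r\},\\
\psi_1(u)=\|u\|_1+s_0\sqrt n\|u\|-r\big(1+n\|y\|^2+n\|u\|^2\big)^{1/2},\qquad\psi_2(x)=\ip{c+\xi}x.
\end{gather*}
The radii are $R$ and $r$. Take $d_1=1/(\eps\sqrt n)$, $d_2=4\eps^2$, $D=\sqrt n$, $t=\eps^{1/4}\sqrt n$ and $N=Cn\ell$.
The left sides in \eqref{cond} are again at most $C\ell\eps^{3/4}$ and $C\ell^2\sqrt{\eps n}$.
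With $g\in\R^m$ and $g'\in\R^n$, the variable $\phi$ has the law of
$$
\min_{u\in U}\max_{x\in W}\big[\ip{y_u}x-r\ip gu+\psi_1(u)\big],\qquad y_u=c+\xi+\|u\|g'.
$$
The coordinates of $\xi$ are independent, centered, $C/\sqrt n$--subgaussian, and of variance $\|y\|^2$.
Let $\xi^>$ consist of those exceeding $\eps^2$ in absolute value. By Bernstein's inequality and \eqref{trunc},
except with probability $Ce^{-\kappa\sqrt\eps\,n}$,
$$
\big|\|c+\xi\|^2-1-n\|y\|^2\big|\le\eps^{1/4},\qquad\|\xi^>\|\le\eps^{1/4}.
$$
Given this, with probability $1-o(1)$ the following hold for all $u\in U$:
\begin{gather*}
\|y_u\|^2=1+n\|y\|^2+n\|u\|^2+O(\eps^{1/4}),\qquad\|y_u-\xi^>\|_\infty\le3\eps^2,\\
\ip u{rg-\one}\le\|u\|\,\|(rg-\one)_+\|\le(s_0+\eps)\sqrt n\|u\|.
\end{gather*}
Choosing $x\in W$ parallel to $y_u-\xi^>$ gives $\phi\ge-C\eps^{1/4}$.
So $\Phi\ge-C\eps^{1/4}$ except with probability $Ce^{-\kappa\sqrt\eps\,n}$.

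Take a union bound over $I$ and over $y$ in an $m^{-2}$--net; there are at most $e^{C\eps n\ell}$ choices.
Now let $I$ index the largest coordinates of $w$, let $y$ be a net point near $w_I$, and take $u=w_{I^c}\in U$.
Since $\|c-A^\top(y+u)\|\le1/m$, we get $\psi_1(u)\ge-C\eps^{1/4}$. With $p'=\sqrt n\|w\|$, this and \eqref{cs} give
$$
z^*\ge r\sqrt{1+p'^2}-s_0p'-C\eps^{1/4}\ge\zeta_0+\kappa(s_0-\zeta_0p')^2-C\eps^{1/4}.
$$
Thus $z^*\ge\zeta_0-\eps^{1/5}$. The first part then gives $z^*\approx\zeta_0$, and so $p'\approx s_0/\zeta_0$.
\end{proof}

\subsection{Removing one constraint}

Let $x^S$ be the maximizer of $\ip c\cdot$ on $P_S\cap\ell B_2$ of least norm. Put
$$
x=x^{[m]},\quad x^i=x^{[m]\setminus\{i\}},\quad Z=\ip cx,\quad\Delta_i=\ip c{x^i}-Z,\quad v_i=\ip{a_i}{x^i}-1.
$$
By Proposition~\ref{stable}, $Z=z^*=\bar z$ w.o.p., so it suffices to prove Theorem~\ref{clt} for $Z$.

\begin{lemma}\label{cavity}
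We have $\sum_i\E(v_i)_+^8\le Cn$, and
$$
\sum_{i=1}^m\E\Big|w_i-\frac{(v_i)_+}{n\zeta_0}\Big|\approx0,\qquad
n\sum_{i=1}^m\E\Big(\Delta_i-\frac{(v_i)_+^2}{2n\zeta_0}\Big)^2\approx0.
$$
\end{lemma}

\begin{proof}
{\bf Step 1: a variational formula.} Write $\cC_i=\cC_{[m]\setminus\{i\}}$. W.o.p.\ this set contains $x$ and $x^i$,
and $w_i\le1$. For $t\in[0,1]$ and $v\in\R$ define
$$
\Psi_i(t,a)=\max_{y\in\cC_i}\ip{c-ta}{y-x^i},\qquad G_i(v)=\max_{t\in[0,1]}\big[tv-\Psi_i(t,a_i)\big].
$$
Then
$$
tv_i-\Psi_i(t,a_i)=\ip c{x^i}-\max_{y\in\cC_i}\big[\ip cy+t(1-\ip{a_i}y)\big].
$$
The last maximum is at least $Z$, as $y=x$ shows. For $t=w_i$ the bracket equals
$\sum_{j\ne i}w_j\ip{a_j}y+w_i\le Z$. Hence $G_i(v_i)=\Delta_i$, and $w_i$ is a subgradient of $G_i$ at $v_i$.

{\bf Step 2: the row acts only through $v_i$.} Condition on the other rows, and assume that $\cC_i$ is non-empty
and as in Proposition~\ref{stable}. The function $\Psi_i(t,a)/t$ is non-negative and convex in $a$, with negligible
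Lipschitz constant. It is continuous and non-decreasing in $t$, because $\ip c{y-x^i}\le0$ on $\cC_i$.
Extend it to $t=0$ by continuity, and let $\mu_i(t)$ be its mean at $a=a_i$ given $\|a_i\|_\infty\le\ell$.
The function $\mu_i$ is continuous and non-decreasing, with values in $[0,\ell\sqrt n]$.
Choose a grid of at most $m^2$ points in $[0,1]$, including the endpoints, between which $\mu_i$ increases by at most $1/m$.
Applying (F5) on the grid and using monotonicity, we get w.o.p.
$$
|\Psi_i(t,a_i)-t\mu_i(t)|\le\eta^2t\qquad\text{for all }t\in[0,1],
$$
where $\eta$ is a negligible non-random number. Let $F_i(v)=\max_{t\in[0,1]}t(v-\mu_i(t))$, and let $f_i$ be its right derivative.
The function $F_i$ is convex and vanishes for $v\le0$, and $0\le f_i\le1$. On the exceptional event for the other rows
put $F_i=f_i=0$. These functions are independent of $a_i$, and w.o.p.\
$F_i(v-\eta^2)\le G_i(v)\le F_i(v+\eta^2)$ for all $v$.

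By (G1), after enlarging $\eta$, the pair $(\ip{a_i}{x^i},\ip{a_i}c)$ is w.o.p.\ within $\eta^2$ of a centered
Gaussian pair $(X_i,Y_i)$ independent of the other rows, with $\E X_i^2=r^2$, $\E Y_i^2=1$ and $\E X_iY_i=\zeta_0$.
Put $\xi_i=X_i-1$. By (G2), $\sum\E(v_i)_+^8\le Cn$.
Step 1 gives $G_i(v_i)-G_i(v_i-\eta)\le\eta w_i\le G_i(v_i+\eta)-G_i(v_i)$. Therefore, w.o.p.,
\begin{gather}
F_i(\xi_i-2\eta^2)\le\Delta_i\le F_i(\xi_i+2\eta^2),\label{sandD}\\
(1-4\eta)f_i(\xi_i-2\eta)\le w_i\le(1+4\eta)f_i(\xi_i+2\eta).\label{sandw}
\end{gather}

{\bf Step 3: identification of $f_i$.} The number $f_i(\xi_i)$ also lies between the two bounds in \eqref{sandw}.
By (G2) and Proposition~\ref{stable},
\begin{equation}\label{sums}
\sum\E f_i(\xi_i)\approx\zeta_0,\qquad n\sum\E f_i(\xi_i)^2\approx\frac{s_0^2}{\zeta_0^2},\qquad
\sum\E|w_i-f_i(\xi_i)|\approx0.
\end{equation}
The equation $A^\top w=c$ gives $\sum w_i\ip{a_i}c=1$. Since $|Y_i|\le\ell$ w.o.p.\ and
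$\E(Y_i\mid X_i)=\zeta_0X_i/r^2$,
$$
1\approx\sum\E f_i(\xi_i)Y_i=\frac{\zeta_0}{r^2}\sum\E f_i(\xi_i)(\xi_i+1).
$$
As $f_i$ vanishes on the negative half-line, it follows that
$$
\sum\E f_i(\xi_i)(\xi_i)_+\approx r^2/\zeta_0-\zeta_0=s_0^2/\zeta_0.
$$
Also $\sum\E(\xi_i)_+^2=ns_0^2$. Put $H_i(v)=F_i(v)-v_+^2/(2n\zeta_0)$. Expanding the square, we obtain
\begin{equation}\label{key}
n\sum\E H_i'(\xi_i)^2\approx\frac{s_0^2}{\zeta_0^2}-2\frac{s_0^2}{\zeta_0^2}+\frac{s_0^2}{\zeta_0^2}=0.
\end{equation}
Since $\sum\Prob\{\xi_i\ge0\}=n$, the Cauchy--Schwarz inequality gives $\sum\E|H_i'(\xi_i)|\approx0$.
Together with \eqref{sums} and the bound $|(v_i)_+-(\xi_i)_+|\le\eta^2\chi_{\{\xi_i\ge-\eta^2\}}$,
valid w.o.p., this proves the claim for $w_i$.

The variable $H_i(\xi_i)$ vanishes with probability at least $1/2$ given the other rows, so its conditional second moment
is at most twice its conditional variance. The Gaussian Poincar\'e inequality then gives
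$\E H_i(\xi_i)^2\le2r^2\E H_i'(\xi_i)^2$. By \eqref{sandD}, w.o.p.
$$
\Big|\Delta_i-\frac{(v_i)_+^2}{2n\zeta_0}\Big|\le|H_i(\xi_i-2\eta^2)|+|H_i(\xi_i+2\eta^2)|
+\frac{3\eta^2(\xi_i+2\eta^2)_+}{n\zeta_0}.
$$
The claim for $\Delta_i$ follows from \eqref{key} and (G2).
\end{proof}

\subsection{Two programs with common constraints}

For $|q|\le r^2$ let $(X,\tilde X)$ be a centered Gaussian pair with variances $r^2$ and covariance $q$. Put
$$
\Lambda(q)=\alpha\,\E(X-1)_+(\tilde X-1)_+,\qquad
\Gamma(q)=\alpha\operatorname{Cov}\big((X-1)_+^2,(\tilde X-1)_+^2\big).
$$
Gaussian integration by parts gives $\Lambda'=\alpha\Prob\{X>1,\tilde X>1\}\in[0,1]$ and $\Gamma'=4\Lambda$.
Also $0\le\Lambda\le\Lambda(r^2)=s_0^2$. By the contraction principle, for each $\tau\in[0,1)$ the equation
$$
q=\zeta_0^2+\tau\Lambda(q)
$$
has a unique solution $q_\tau$. It lies in $[\zeta_0^2,r^2]$ and is non-decreasing in $\tau$.
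For $q$ in this interval, $q>q_\tau$ is equivalent to $\tau\Lambda(q)<q-\zeta_0^2$, and
$\Lambda(q)\ge s_0^2-(r^2-q)=q-\zeta_0^2$. Writing $\Gamma(q_\tau)=\Gamma(r^2)-4\int_{q_\tau}^{r^2}\Lambda$
and using Fubini's theorem, we get
\begin{equation}\label{varint}
\int_0^1\Gamma(q_\tau)\,d\tau=\Gamma(r^2)-4\int_{\zeta_0^2}^{r^2}(q-\zeta_0^2)\,dq
=\alpha\Var(V^2)-2s_0^4=4n\zeta_0^2\sigma^2.
\end{equation}
Since $\Gamma(q)>0$ for $q>0$, we have $\sigma^2>0$. By continuity in $\alpha$ and \eqref{asym},
\begin{equation}\label{siglow}
n\sigma^2\ge\kappa\ell^{-3}.
\end{equation}

\begin{lemma}\label{overlap}
Let $0\le k<m$ and $\tau=k/m$. Let $\tilde A$ have the same first $k$ rows as $A$ and independent copies of the others,
and mark the corresponding objects with a tilde. Put $q=r^2\ip x{\tilde x}/(\|x\|\|\tilde x\|)$.
Then $(1-\tau)\,\E|q-q_\tau|\approx0$.
\end{lemma}

\begin{proof}
Let $i\le k$. If $\tilde x^i$ satisfies the $i$th constraint, then $\tilde x=\tilde x^i$.
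Otherwise that constraint is tight at $\tilde x$, since a small step towards $\tilde x^i$ would increase the objective,
or keep it and decrease the norm. Hence
$$
\ip{a_i}{\tilde x}=\min(1,\ip{a_i}{\tilde x^i}),\qquad i\le k.
$$
For $i>k$ the row $a_i$ is independent of $\tilde x$. In both cases $|\ip{a_i}{\tilde x}|\le\ell$ w.o.p.
Now $\zeta_0\approx\ip c{\tilde x}=\sum w_i\ip{a_i}{\tilde x}$ w.o.p., so Lemma~\ref{cavity} gives
\begin{equation}\label{kkt}
\E\Big|\zeta_0^2-\frac1n\sum_i(v_i)_+\ip{a_i}{\tilde x}\Big|\approx0.
\end{equation}
Partition $[m]$ into at most $C/\eps$ blocks of size at most $\eps m$. Fix a block $I$ and put $S=[m]\setminus I$.
W.o.p.\ the points $x^S$, $x$ and $x^i$ ($i\in I$) lie in $\cC_S$, so they are at negligible distances from each other.
The same holds for $\tilde A$. In particular, $q^S=r^2\ip{x^S}{\tilde x^S}/(\|x^S\|\|\tilde x^S\|)\approx q$ w.o.p.

For $i\in I$ the row $a_i$ is independent of $x^i-x^S$ and $\tilde x^i-\tilde x^S$, and also of $\tilde x-\tilde x^S$ if $i>k$.
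Its inner products with these vectors are therefore negligible w.o.p.
Condition on the rows of both matrices indexed by $S$, and apply (G1) to $(x^S,\tilde x^S)$ for each $i\in I$.
We get conditionally independent Gaussian pairs $(X_i,\tilde X_i)$ with variances $r^2$ and covariance $q^S$.
W.o.p.\ the $i$th term of the sum in \eqref{kkt} differs from
$$
\xi_i=(X_i-1)_+\big(\tilde X_i-\chi_{\{i\le k\}}(\tilde X_i-1)_+\big)
$$
by at most $\eta\chi_{\{X_i>1-\eta\}}$, with $\eta$ negligible. By (G2), these errors contribute negligibly to \eqref{kkt}.

The conditional mean of $\xi_i$ is $(q^S-\chi_{\{i\le k\}}\Lambda(q^S))/\alpha$, and its conditional variance is at most $C/\alpha$.
Replacing each $\xi_i$ by its conditional mean costs at most $n^{-1}\sum_I\sqrt{C|I|/\alpha}\le C/\sqrt{\eps n}$ in expectation,
which is negligible. Thus $\E|\zeta_0^2-q+\tau\Lambda(q)|\approx0$.
It remains to note that $q-\tau\Lambda(q)$ has derivative at least $1-\tau$.
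\end{proof}

\subsection{Proof of Theorem~\ref{clt}}

{\bf Non-random cost vectors.} Proposition~\ref{stable} gives $\E Z\approx\zeta_0$.
Let $\mathcal F_i$ be generated by $a_1,\dots,a_i$, and let $\E_i$ integrate out $a_i$.
Since $x^i$ does not depend on $a_i$,
$$
Z-\E Z=-\sum_i\E(\Delta_i-\E_i\Delta_i\mid\mathcal F_i).
$$
Put $h_i(y)=(\ip{a_i}y-1)_+^2-\E_i(\ip{a_i}y-1)_+^2$, and define the martingale differences
$$
M_i=-\frac1{2n\zeta_0}\,\E\big(h_i(x^i)\mid\mathcal F_i\big).
$$
By orthogonality of martingale differences, Lemma~\ref{cavity} and \eqref{siglow},
\begin{equation}\label{mart}
\E\Big(Z-\E Z-\sum M_i\Big)^2=o(\sigma^2),\qquad\sum\E M_i^4\le\frac C{n^3\zeta_0^4}=o(\sigma^4).
\end{equation}
Let $\tilde A$ and $q$ be as in Lemma~\ref{overlap} with $k=i-1$.
Given $\mathcal F_{i-1}$, the vectors $x^i,\tilde x^i$ are independent copies of each other and are independent of $a_i$. So
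$$
\E(M_i^2\mid\mathcal F_{i-1})=\frac1{4nm\zeta_0^2}\,
\E\Big(\alpha\,\E_i\big[h_i(x^i)h_i(\tilde x^i)\big]\,\Big|\,\mathcal F_{i-1}\Big).
$$
By Proposition~\ref{stable}, (G1) and (G2), w.o.p.\ $\alpha\E_i[h_i(x^i)h_i(\tilde x^i)]\approx\Gamma(q)$.
The function $\Gamma$ is $C$--Lipschitz, and the average of $(1-k/m)^{-1}$ over $0\le k<m$ is at most $1+\ell$.
Lemma~\ref{overlap} therefore gives
$$
\E\Big|n\sum_i\E(M_i^2\mid\mathcal F_{i-1})-\frac1{4m\zeta_0^2}\sum_{k=0}^{m-1}\Gamma(q_{k/m})\Big|\approx0.
$$
As $\Gamma(q_\tau)$ is bounded and monotone in $\tau$, the second term is $\approx n\sigma^2$ by \eqref{varint}.
So $\sigma^{-2}\sum\E(M_i^2\mid\mathcal F_{i-1})\to1$ in mean.
Together with the fourth-moment bound in \eqref{mart}, this verifies the hypotheses of the martingale central limit theorem
\cite[Corollary~3.1]{HH}. Hence $\sum M_i/\sigma$ converges in distribution to $N(0,1)$, and its variance tends to $1$.
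By \eqref{mart}, the same is true of $(Z-\E Z)/\sigma$. This proves (a).

{\bf Random cost vectors.} Take $\eps=n^{-1/10}$. Then \eqref{eps} holds except with probability $Ce^{-\kappa n^{3/5}}$,
and the conclusions above hold conditionally on $c$, uniformly over $c$ satisfying \eqref{eps}.
It remains to show that $\mu(c)=\E(Z\mid c)$ has variance $o(\sigma^2)$.

The function $\mu$ is the expected support function of $P\cap\ell B_2$. It is convex and $\ell$--Lipschitz, and its gradient
is $\bar x=\E(x\mid c)$ almost everywhere. For $c$ satisfying \eqref{eps}, Lemma~\ref{overlap} with $k=0$ gives
$$
\|\bar x\|^2=\E(\ip x{\tilde x}\mid c)\approx q_0=\zeta_0^2,
$$
while $\ip c{\bar x}\approx\zeta_0$. So the tangential gradient $\bar x_\perp$ has negligible norm.
The Poincar\'e inequality on the sphere and \eqref{siglow} yield
$$
\Var\mu(c)\le\frac1{n-1}\E\|\bar x_\perp\|^2=o(\sigma^2).
$$
This proves (b). \qed

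\section{Conclusion}

For subgaussian matrices with $m\ge(2+\delta)n$, the program \eqref{det} gives the first-order value of $z^*$ for all cost
vectors when $\log m=o(\sqrt n)$, and beyond this range there is in general no such value.
For delocalized cost vectors the fluctuations are Gaussian, with a variance that asymptotically does not depend on the
laws of the entries. We leave open the optimal range of $m$ in Theorem~\ref{clt}(b) and the fluctuations for cost vectors
not covered by Theorem~\ref{clt}(a).

\end{document}
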